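\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\re}{Re}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Sch}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[Nonlinear Bloch waves: a short proof]{A Short Proof of the Semiclassical
Asymptotics for Weakly Nonlinear Bloch Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

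\begin{abstract}
We give a short proof of the theorem of Carles, Markowich and Sparber on the
two-scale WKB approximation for weakly nonlinear Schr\"odinger equations with a
periodic and a sub-quadratic potential. The error is measured with the operators
$\e^2\nabla$ and $\e x$. In the resulting norm the linear flow and the product
are both bounded uniformly in $\e$, so one contraction gives existence and the
error estimate. The $L^\infty$ error improves from $\cO(\e^{1-\eta})$ to
$\cO(\e)$.
\end{abstract}

\maketitle

\section{Introduction and scaling}

This note is concerned with the limit $\e\to0$ in the initial value problem
\begin{equation}\label{nls}
i\e\p_t\psi^\e=H^\e\psi^\e+\e\lambda(t)F(\psi^\e),\qquad
\psi^\e\big|_{t=0}=\psi_I^\e ,
\end{equation}
where $x\in\R^d$, $0<\e\le1$, and
\[
H^\e=-\frac{\e^2}{2}\Delta+V_\Gamma\Big(\frac x\e\Big)+U(x),\qquad
F(z)=|z|^{2\sigma}z .
\]
Here $\sigma\ge1$ is an integer and $V_\Gamma$, $U$, $\lambda$ are smooth and
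real-valued. The potential $V_\Gamma$ is \emph{periodic} with respect to a lattice
$\Gamma\simeq\mathbb Z^d$ with fundamental domain $Y$, and $U$ is
\emph{sub-quadratic}: $\p^\alpha U\in L^\infty(\R^d)$ for $|\alpha|\ge2$. For
$d=3$ and $\sigma=1$, equation \eqref{nls} models a Bose--Einstein condensate in
an optical lattice; see \cite[Sect.~1]{CMS} for the passage from physical units.

In the linear case, the limit has been described by \emph{two-scale WKB
expansions} \cite{BLP,GRT}, by Wigner measures \cite{GMMP} and by space-adiabatic
perturbation theory \cite{PST}. Carles, Markowich and Sparber \cite{CMS} justified
the WKB expansion for \eqref{nls}. Their stability argument starts from a local
Cauchy theory and proceeds by induction on the number of derivatives $\e\nabla$,
each of which costs a factor $\e^{-1}$. It is closed by a Moser-type lemma and a
continuity argument. This is done first for data prepared to infinite order,
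obtained by Borel summation, and then again, with an interpolation, for the given
data. The same scheme is followed in other regimes in \cite{Sp,CS2}. When $U=0$,
the linear flow is uniformly bounded in the Sobolev spaces built on $\e\nabla$,
because it commutes with the periodic Hamiltonian. These spaces are used in
\cite{GMS} for plane wave phases, with an expansion of any order $N>d/2$, and
recently in \cite{Da}; neither work covers \eqref{nls} with an external potential.

We shall prove the following result. Its two assumptions are stated in full in
Sections~\ref{sec:exp} and~\ref{sec:trans}.

\begin{theorem}\label{main}
Let $d\ge1$, and let $V_\Gamma$, $U$, $\lambda$, $\sigma$ be as above. Consider
initial data
\[
\psi_I^\e(x)=a_I(x)\chi_n\Big(\frac x\e,\nabla\phi_I(x)\Big)e^{i\phi_I(x)/\e}
+\e\varphi_I^\e(x),
\]
where $a_I\in\Sch(\R^d;\C)$, $\phi_I\in C^\infty(\R^d;\R)$, and $\chi_n$ is the
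Bloch eigenfunction of a simple isolated band $E_n$. Let $0<\tau_0<\tau$, where no
caustic forms before time $\tau$ (Assumption~\ref{caustic}), and let
$\varphi_I^\e$ satisfy Assumption~\ref{prepared} with $K\ge d$. Then there are
$\e_0,C>0$ such that for $0<\e\le\e_0$ the solution of \eqref{nls} exists on
$[0,\tau_0]$, and
\[
\sup_{0\le t\le\tau_0}\Big(\|\psi^\e(t)-v_0^\e(t)\|_{L^2}
+\|\psi^\e(t)-v_0^\e(t)\|_{L^\infty}\Big)\le C\e .
\]
The approximate solution is
\[
v_0^\e(t,x)=\frac{a_I(X_t^{-1}(x))}{\sqrt{J_t(X_t^{-1}(x))}}\,
\chi_n\Big(\frac x\e,\nabla\phi(t,x)\Big)
e^{i\omega(t,X_t^{-1}(x))}e^{i\phi(t,x)/\e},
\]
where $X_t$ is the flow \eqref{flow}, $J_t$ is its Jacobian, $\phi$ solves
\eqref{hj}, and
\begin{equation}\label{omega}
\begin{aligned}
\omega(t,x)={}&-i\int_0^t\beta(t',X_{t'}(x))\,dt'\\
&-|a_I(x)|^{2\sigma}\int_0^t\frac{\lambda(t')}{J_{t'}(x)^\sigma}
\int_Y\big|\chi_n\big(y,\nabla\phi(t',X_{t'}(x))\big)\big|^{2\sigma+2}dy\,dt',
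\end{aligned}
\end{equation}
with $\beta\in i\R$ the Berry term \eqref{berry}.
\end{theorem}

\begin{remark}
This is \cite[Theorem~1.1]{CMS}, where the $L^\infty$ bound is $\cO(\e^{1-\eta})$
for every $\eta>0$. The other main statement of that paper, the expansion to all
orders, comes from the same proof (Corollary~\ref{allorders}). We do not claim
that the condition $K\ge d$ is optimal.
\end{remark}

\begin{remark}
One hypothesis which is tacit in \cite{CMS} is explicit here. The amplitudes are
asserted there to remain in the Schwartz class, and this requires some control of
the rays as $|x|\to\infty$. Assumption~\ref{caustic} includes such a condition,
which is void if $a_I$ has compact support. It cannot simply be dropped: if one
asks only that $J_t(x)\ne0$ at each point, the statement is false
(Section~\ref{sec:example}). We use it only to obtain the bounds of
Proposition~\ref{approx}. Whenever those bounds hold, the rest of the proof
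applies unchanged.
\end{remark}

The simplification comes from a choice of scale. The solution oscillates at the
scale $\e$, but we measure the error at the scale $\e^2$. Indeed,
\[
\frac1\e\,[\e^2\nabla,H^\e]=(\nabla V_\Gamma)\Big(\frac x\e\Big)+\e\nabla U
=\cO(1+|\e x|),\qquad \frac1\e\,[\e x,H^\e]=\e^2\nabla ,
\]
so Sobolev norms built on $\e^2\nabla$ and $\e x$ are propagated without loss.
Sobolev's embedding at this scale costs $(\e^2)^{-d/2}=\e^{-d}$. With $d$
correctors the initial error is $\cO(\e^{d+1})$, which leaves $\cO(\e)$. Stability
thus reduces to one commutator formula, Leibniz' rule, and one contraction on the
whole interval $[0,\tau_0]$. No separate nonlinear Cauchy theory, Borel summation,
Moser estimate, interpolation or elliptic estimate for $H^\e$ is needed.

The remaining ingredients are known. The hierarchy of profiles is that of
\cite{BLP,CMS}. We shorten the derivation of the transport equation by using the
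classical effective mass identity, which serves a similar purpose for wave packets
in \cite{CS1}. Moments carrying a power of $\e$ appear in \cite{Sp}, and
estimating an error term in a Banach algebra is a standard device of modulation
theory and geometric optics, see e.g.\ \cite{KSM,CDS}.

Section~\ref{sec:exp} sets up the expansion, and Section~\ref{sec:trans} solves
the transport equations. Stability and Theorem~\ref{main} are proved in
Section~\ref{sec:stab}. Section~\ref{sec:cons} contains the higher order
asymptotics and the counterexample just mentioned.

\section{Asymptotic expansion in one Bloch band}\label{sec:exp}

Let $\T^d=\R^d/\Gamma$ and $\langle f,h\rangle=\int_Y\overline fh\,dy$. We drop the
band index and consider the \emph{Bloch eigenvalue problem}
\[
H_\Gamma(k)\chi(\cdot,k)=E(k)\chi(\cdot,k),\qquad
H_\Gamma(k)=\frac12(-i\nabla_y+k)^2+V_\Gamma(y)\quad\text{on }L^2(\T^d),
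\]
where $E(k)$ is simple for every $k\in\R^d$ and $\langle\chi,\chi\rangle=1$. Let
$R(k)$ be the inverse of $H_\Gamma(k)-E(k)$ on $\chi^\perp$, extended by
$R(k)\chi=0$. By perturbation theory \cite{Ka} and elliptic regularity, $E$ is
smooth, and $R$ is smooth in $k$ as a bounded operator on each $H^m(\T^d)$. For
$\gamma^*$ in the dual lattice we have
$H_\Gamma(k+\gamma^*)=e^{-i\gamma^*\cdot y}H_\Gamma(k)e^{i\gamma^*\cdot y}$. Hence
$E$ is periodic and the derivatives of $R$ grow at most polynomially in $k$. We
take $\chi$ smooth with derivatives of polynomial growth in $k$, as is the case
for the usual choice $\chi(y,k+\gamma^*)=e^{-i\gamma^*\cdot y}\chi(y,k)$ \cite{Ne}.

The rays of the band Hamiltonian $E(k)+U(x)$ are given by
\begin{equation}\label{flow}
\dot X_t=\nabla E(k_t),\qquad \dot k_t=-\nabla U(X_t),\qquad
(X_0,k_0)=(x,\nabla\phi_I(x)).
\end{equation}
Set $J_t=\det\nabla_xX_t$.

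\begin{assumption}[No caustic]\label{caustic}
We have $J_t(x)>0$ for $0\le t<\tau$ and $x\in\R^d$. Moreover, with
\[
\rho_m(x)=1+|x|+\sum_{1\le|\alpha|\le m}|\p^\alpha\phi_I(x)|
+\max_{0\le t\le\tau_0}\frac1{J_t(x)},
\]
the function $\rho_m^m\,\p^\alpha a_I$ is bounded for all $m$ and $\alpha$.
\end{assumption}

The second condition holds for every smooth $\phi_I$ if $a_I$ has compact support.
It holds for every $a_I\in\Sch$ if $1/J_t$ and the derivatives of $\phi_I$ grow at
most polynomially.

From now on $0\le t\le\tau_0$. Since $\nabla E$ is bounded, so is $X_t(x)-x$. Thus
$X_t$ is a proper local diffeomorphism of $\R^d$, hence a global one. The method
of characteristics gives the smooth solution of the \emph{Hamilton--Jacobi
equation}
\begin{equation}\label{hj}
\p_t\phi+E(\nabla\phi)+U=0,\qquad \phi\big|_{t=0}=\phi_I .
\end{equation}
We write $u^\sharp(t,x,y)=u(t,X_t(x),y)$ for a function read along the rays, and
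\begin{equation}\label{berry}
c=\nabla E(\nabla\phi),\qquad g=\chi(y,\nabla\phi),\qquad
\beta=\langle\chi,\nabla_k\chi\rangle\big|_{k=\nabla\phi}\cdot\nabla U .
\end{equation}
The normalization of $\chi$ gives $\beta\in i\R$, so $\omega$ is real. We have
\begin{equation}\label{rays}
(\nabla\phi)^\sharp=k_t,\qquad
\p_t(u^\sharp)=(\p_tu+c\cdot\nabla_xu)^\sharp,\qquad
\p_tJ_t=(\diverg c)^\sharp J_t .
\end{equation}

Let $\cM$ be the algebra of smooth functions on $[0,\tau_0]\times\R^d\times\T^d$
each of whose derivatives is $\cO(\rho_m(x)^m)$ for some $m$. Let $\cD$ be the
ideal of those whose derivatives are $\cO(\rho_m(x)^{-m})$ for every $m$. Thus
$a_I\in\cD$. We call $u$ a \emph{profile} if $u^\sharp\in\cD$.

\begin{lemma}\label{classes}
The functions $X_t$, $k_t$, $J_t^{\pm1/2}$, $g^\sharp$ and $e^{\pm i\omega}$
belong to $\cM$. Profiles decay rapidly in $x$. They are stable under products,
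conjugation, differentiation, the operator $R(\nabla\phi)$, and multiplication by
$x$, by $g$ and by the derivatives of $\nabla\phi$ of any order $\ge0$.
\end{lemma}

\begin{proof}
The vector field in \eqref{flow} has bounded derivatives of all positive orders.
By Gronwall's lemma, its flow and all derivatives of the flow grow at most
polynomially. So $X_t$ and $k_t$ are in $\cM$, and then so are $J_t^{\pm1/2}$,
$(\nabla X_t)^{-1}$, $g^\sharp$, $\omega$ and $e^{\pm i\omega}$. By the chain
rule, the conditions $u^\sharp\in\cM$ and $u^\sharp\in\cD$ are therefore both
preserved when $u$ is differentiated. The claim on $R$ follows from its polynomial
bounds and Sobolev's embedding on $\T^d$. The decay holds because $X_t(x)-x$ is
bounded.
\end{proof}

To a profile $u$ we associate the wave
$[u]^\e(t,x)=u(t,x,x/\e)e^{i\phi(t,x)/\e}$. With $P=-i\nabla_y+\nabla\phi$,
\begin{equation}\label{deriv}
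-i\e\nabla[u]^\e=[(P-i\e\nabla_x)u]^\e .
\end{equation}
Using this twice, together with \eqref{hj}, we find
\begin{equation}\label{twoscale}
(i\e\p_t-H^\e)[u]^\e-\e\lambda F([u]^\e)
=\big[-L_0u+\e L_1u+\e^2L_2u-\e\lambda F(u)\big]^\e,
\end{equation}
where
\[
L_0=H_\Gamma(\nabla\phi)-E(\nabla\phi),\qquad
L_1=i\Big(\p_t+P\cdot\nabla_x+\frac12\Delta\phi\Big),\qquad
L_2=\frac12\Delta_x .
\]
Insert $u=\sum_j\e^ju_j$, and let $F_j$ be the coefficient of $\e^j$ in $F(u)$.
The coefficient of $\e^j$ in the last bracket of \eqref{twoscale} vanishes if
\begin{equation}\label{hier}
L_0u_j=f_j:=L_1u_{j-1}+L_2u_{j-2}-\lambda F_{j-1},
\end{equation}
terms with a negative index being zero. Since $\ker L_0=\C g$, this is equivalent to
\begin{equation}\label{fredholm}
\langle g,f_j\rangle=0\quad\text{and}\quad u_j=a_j(t,x)g+R(\nabla\phi)f_j
\ \text{ for some }a_j .
\end{equation}

\section{Resolution of the transport equations}\label{sec:trans}

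The amplitude $a_j$ is determined by the condition $\langle g,f_{j+1}\rangle=0$,
which the next lemma turns into a transport equation.

\begin{lemma}\label{transport}
For every smooth $a=a(t,x)$,
\[
\langle g,L_1(ag)\rangle
=i\Big(\p_t+c\cdot\nabla+\frac12\diverg c-\beta\Big)a .
\]
\end{lemma}

\begin{proof}
Let $A=H_\Gamma(k)-E(k)$ and $\p_j=\p/\p k_j$. Differentiate $A\chi=0$ once and
twice, and pair with $\chi$. As $A$ is self-adjoint,
\[
\langle\chi,(\p_jA)\chi\rangle=0,\qquad
\langle\chi,(\p_jA)\p_l\chi+(\p_lA)\p_j\chi\rangle=\p_j\p_lE-\delta_{jl}.
\]
At $k=\nabla\phi$ we have $\nabla_kA=P-c$. Multiplying the second identity by
$\frac12\p_{x_j}\p_{x_l}\phi$ and summing, we get
\[
\langle g,(P-c)g\rangle=0,\qquad
\langle g,(P-c)\cdot\nabla_xg\rangle=\frac12\diverg c-\frac12\Delta\phi .
\]
Also $\langle g,(\p_t+c\cdot\nabla_x)g\rangle=-\beta$, by \eqref{flow} and
\eqref{rays}. The lemma follows from these three relations and
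$-iL_1=(\p_t+c\cdot\nabla_x)+(P-c)\cdot\nabla_x+\frac12\Delta\phi$.
\end{proof}

\begin{proposition}\label{profiles}
The system \eqref{hier} has a unique smooth solution $(u_j)_{j\ge0}$ such that
$a_0|_{t=0}=a_I$ and $a_j|_{t=0}=0$ for $j\ge1$. Each $u_j$ is a profile, and
$[u_0]^\e=v_0^\e$.
\end{proposition}

\begin{proof}
Set $\mu=\lambda J_t^{-\sigma}\int_Y|g^\sharp|^{2\sigma+2}dy\in\cM$, so that
$\p_t\omega=-i\beta^\sharp-\mu|a_I|^{2\sigma}$. If
$a^\sharp=J_t^{-1/2}e^{i\omega}b$, then Lemma~\ref{transport} and \eqref{rays} give
\begin{equation}\label{ode}
\langle g,L_1(ag)-\lambda F(ag)\rangle^\sharp
=J_t^{-1/2}e^{i\omega}\Big(i\p_tb-\mu\big(|b|^{2\sigma}-|a_I|^{2\sigma}\big)b\Big).
\end{equation}
Write $a_j^\sharp=J_t^{-1/2}e^{i\omega}b_j$. As $u_0=a_0g$, the condition
$\langle g,f_1\rangle=0$ says that \eqref{ode} vanishes for $b=b_0$. The solution
of this ordinary differential equation is $b_0\equiv a_I$. Hence $u_0$ is a
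profile and $[u_0]^\e=v_0^\e$.

Let $j\ge1$, and suppose that the profiles $u_0,\dots,u_{j-1}$ are known, with
$\langle g,f_j\rangle=0$. Define $u_j$ by \eqref{fredholm}. If $F'$ is the
real-linear differential of $F$, then $F_j-F'(u_0)u_j$ involves only
$u_0,\dots,u_{j-1}$. Therefore
\[
f_{j+1}=L_1(a_jg)-\lambda F'(u_0)(a_jg)+h_j ,
\]
where $h_j$ does not depend on $a_j$ and is a profile by Lemma~\ref{classes}.
Linearizing \eqref{ode} at $b=a_I$, we see that $\langle g,f_{j+1}\rangle=0$ reads
\[
\p_tb_j=-2i\sigma\mu|a_I|^{2\sigma-2}a_I\re(\overline{a_I}\,b_j)+S_j,\qquad
S_j=iJ_t^{1/2}e^{-i\omega}\langle g,h_j\rangle^\sharp\in\cD .
\]
This linear equation has a unique solution with $b_j|_{t=0}=0$. It implies
$\p_t\re(\overline{a_I}\,b_j)=\re(\overline{a_I}\,S_j)$. One integration in time
thus shows that $\re(\overline{a_I}\,b_j)\in\cD$, and a second one that
$b_j\in\cD$. So $u_j$ is a profile.
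\end{proof}

The approximate solutions, and the norms in which the data are prepared, are
\[
v_N^\e=\sum_{j=0}^N\e^j[u_j]^\e,\qquad
\|f\|_{X^s_\e}=\sum_{|\alpha|+|\nu|\le s}\|x^\alpha(\e\p)^\nu f\|_{L^2}.
\]

\begin{assumption}[Well-prepared data]\label{prepared}
For every $s\in\N$,
\[
\|\psi_I^\e-v_K^\e(0)\|_{X^s_\e}=\cO(\e^{K+1}).
\]
Equivalently,
$\varphi_I^\e=e^{i\phi_I/\e}\sum_{j=1}^K\e^{j-1}\varphi_j(x,x/\e)+\cO(\e^K)$ in
each $X^s_\e$, with $\varphi_j=u_j|_{t=0}=R(\nabla\phi_I)f_j|_{t=0}$.
\end{assumption}

This is \cite[Assumption~3.5]{CMS}. In the recursion printed there, $L_1$ is
understood to act before $t$ is set to $0$, and the derivative of $F$ stands for
the Taylor coefficient $F_{j+1}$.

\begin{proposition}\label{approx}
For every $N\in\N$,
\begin{equation}\label{residual}
i\e\p_tv_N^\e=H^\e v_N^\e+\e\lambda F(v_N^\e)+\e^{N+1}r_N^\e .
\end{equation}
For all $\alpha,\nu,j$, the functions $x^\alpha(\e\p)^\nu[u_j]^\e$ and
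$x^\alpha(\e\p)^\nu r_N^\e$ are bounded in $C([0,\tau_0];L^2\cap L^\infty)$,
uniformly in $\e$.
\end{proposition}

\begin{proof}
By \eqref{twoscale} and \eqref{hier}, $r_N^\e$ is a finite sum of terms
$\e^l[u]^\e$, with $l\ge0$ and $u$ a profile. By \eqref{deriv} and
Lemma~\ref{classes}, such sums are stable under $x$ and $\e\nabla$. Finally,
$|[u]^\e|\le\sup_y|u(t,x,y)|$, which decays rapidly in $x$.
\end{proof}

\section{Nonlinear stability at the scale $\e^2$}\label{sec:stab}

For $s\in\N$, let $\Sigma^s$ be the Banach space defined by the norm
\[
\|f\|_s=\e^{-d}\sum_{|\alpha|+|\nu|\le s}\|B_{\alpha,\nu}f\|_{L^2},\qquad
B_{\alpha,\nu}=(\e x)^\alpha(\e^2\p)^\nu .
\]
As a set it does not depend on $\e$, and $\Sch$ is dense in it. Clearly
\begin{equation}\label{compare}
\e^{s-d}\|f\|_{X^s_\e}\le\|f\|_s\le\e^{-d}\|f\|_{X^s_\e}.
\end{equation}
The constants implied by the symbol $\lesssim$ are independent of $\e\in\,]0,1]$.

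\subsection{The linear flow and the product}

We use one classical fact about the linear equation \cite{Fu1,Fu2}. If $W$ is
smooth, real-valued and sub-quadratic, then $-\frac12\Delta+W$ is essentially
self-adjoint on $\Sch$, and the orbit of any $f\in\Sch$ under its unitary group is
a $C^1$ function of time with values in $\Sch$. For each fixed $\e$, this applies
to $G^\e(t)=e^{-itH^\e/\e}$. It serves only to justify the computation below, and
no uniformity in $\e$ is taken from it.

\begin{lemma}\label{linear}
For every $s\in\N$, the group $G^\e$ is strongly continuous on $\Sigma^s$, and
$\|G^\e(t)f\|_s\le e^{C|t|}\|f\|_s$ with $C$ independent of $\e$.
\end{lemma}

\begin{proof}
Let $|\alpha|+|\nu|\le s$, and let $(e_l)$ be the canonical basis. Leibniz' rule
gives
\begin{align*}
\frac1\e[B_{\alpha,\nu},H^\e]={}&\sum_{l=1}^d\Big(\alpha_lB_{\alpha-e_l,\nu+e_l}
+\frac{\e^3}2\alpha_l(\alpha_l-1)B_{\alpha-2e_l,\nu}\Big)\\
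&+\sum_{0\ne\kappa\le\nu}\binom\nu\kappa W_\kappa B_{\alpha,\nu-\kappa},
\end{align*}
where
\[
W_\kappa=\e^{|\kappa|-1}(\p^\kappa V_\Gamma)\Big(\frac x\e\Big)
+\e^{2|\kappa|-1}\p^\kappa U,\qquad |W_\kappa|\lesssim1+|\e x| .
\]
In the second sum $|\alpha|+|\nu-\kappa|\le s-1$, which leaves room for the factor
$\e x$. Hence
$\e^{-d}\|\e^{-1}[B_{\alpha,\nu},H^\e]f\|_{L^2}\lesssim\|f\|_s$. For $f\in\Sch$,
Duhamel's formula reads
\[
B_{\alpha,\nu}G^\e(t)f=G^\e(t)B_{\alpha,\nu}f
-i\int_0^tG^\e(t-t')\,\frac1\e[B_{\alpha,\nu},H^\e]\,G^\e(t')f\,dt' .
\]
Take $L^2$ norms, sum over $\alpha$ and $\nu$, and apply Gronwall's lemma. The
estimate and the continuity in $t$ extend to $\Sigma^s$ by density.
\end{proof}

\begin{lemma}\label{product}
For $s\ge d+1$,
\[
\|f\|_{L^\infty}\lesssim\|f\|_s,\qquad
\|fh\|_s\lesssim\|f\|_s\|h\|_s,\qquad
\|vf\|_s\lesssim\|f\|_s\max_{|\nu|\le s}\|(\e^2\p)^\nu v\|_{L^\infty}.
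\]
\end{lemma}

\begin{proof}
In the variable $z=x/\e^2$, the operator $\e^2\p_x$ is $\p_z$, and the norm
$\e^{-d}\|\cdot\|_{L^2(dx)}$ is $\|\cdot\|_{L^2(dz)}$. Since $s/2>d/2$, Sobolev's
embedding gives $\|(\e^2\p)^\nu f\|_{L^\infty}\lesssim\|f\|_s$ for $|\nu|\le s/2$.
Now expand $B_{\alpha,\nu}(fh)$ by Leibniz' rule. In each term, one factor carries
at most $s/2$ derivatives. Estimate it in $L^\infty$, and estimate the other one,
with the weight $(\e x)^\alpha$, in $L^2$. For $vf$, always put the derivatives of
$v$ in $L^\infty$.
\end{proof}

\subsection{Existence and accuracy}

Solutions of \eqref{nls} are understood in the sense of Duhamel's formula. There
is at most one in $C([0,\tau_0];L^2\cap L^\infty)$, by Gronwall's lemma in $L^2$,
since $G^\e$ is unitary and $F$ is locally Lipschitz.

\begin{theorem}[Stability]\label{stab}
Let Assumptions~\ref{caustic} and~\ref{prepared} hold with $K\ge d$, and let
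$s\ge d+1$. For $\e$ small enough, \eqref{nls} has a solution
$\psi^\e\in C([0,\tau_0];\Sigma^s)$, and
\[
\sup_{0\le t\le\tau_0}\|\psi^\e(t)-v_{K+1}^\e(t)\|_s\lesssim\e^{K+1-d}.
\]
\end{theorem}

\begin{proof}
Write $v=v_{K+1}^\e$ and $Q(t,w)=\lambda(t)\big(F(v(t)+w)-F(v(t))\big)$. By
\eqref{residual}, $\psi^\e=v+w$ solves \eqref{nls} if and only if
\begin{equation}\label{fixed}
w(t)=w_{\rm lin}(t)-i\int_0^tG^\e(t-t')Q(t',w(t'))\,dt',
\end{equation}
where
\[
w_{\rm lin}(t)=G^\e(t)\big(\psi_I^\e-v(0)\big)
+i\e^{K+1}\int_0^tG^\e(t-t')r_{K+1}^\e(t')\,dt' .
\]
By Lemma~\ref{linear}, the norm of $G^\e(t)$ on $\Sigma^s$ is at most some $M$,
independent of $\e$ and of $t\in[0,\tau_0]$. Assumption~\ref{prepared},
Proposition~\ref{approx} and \eqref{compare} then give
\[
\sup_{0\le t\le\tau_0}\|w_{\rm lin}(t)\|_s\le\delta:=C_0\e^{K+1-d}.
\]
Next, $Q$ is a polynomial in $v,\overline v,w,\overline w$, and each of its
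monomials contains $w$ or $\overline w$. The functions $(\e^2\p)^\nu v$ are
uniformly bounded by Proposition~\ref{approx}. So by Lemma~\ref{product},
$Q(t,\cdot)$ is Lipschitz on the unit ball of $\Sigma^s$, with a constant $L\ge1$
independent of $\e$ and $t$. It is continuous in $t$, and $Q(t,0)=0$.

Equip $C([0,\tau_0];\Sigma^s)$ with Bielecki's norm \cite{Bi},
$\sup_te^{-2MLt}\|w(t)\|_s$, and let $\mathcal B$ be the closed ball of radius
$2\delta$ centered at $0$. Since $K\ge d$, we have $2\delta e^{2ML\tau_0}\le1$ for
small $\e$. The elements of $\mathcal B$ then take their values in the unit ball of
$\Sigma^s$. Because
\[
ML\int_0^te^{2MLt'}dt'\le\frac12e^{2MLt},
\]
the integral in \eqref{fixed} is a $\frac12$-Lipschitz function of
$w\in\mathcal B$, and it vanishes at $w=0$. The right-hand side of \eqref{fixed}
is thus a contraction of $\mathcal B$ into itself. Its fixed point satisfies
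$\|w(t)\|_s\le2\delta e^{2ML\tau_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{stab} with $s=d+1$. By the definition of $\|\cdot\|_s$ and
Lemma~\ref{product}, the difference $\psi^\e-v_{K+1}^\e$ is $\cO(\e^{K+1})$ in
$L^2$ and $\cO(\e^{K+1-d})=\cO(\e)$ in $L^\infty$, uniformly on $[0,\tau_0]$. By
Proposition~\ref{approx}, $v_{K+1}^\e-v_0^\e$ is $\cO(\e)$ in both norms.
\end{proof}

\section{Consequences and limitations}\label{sec:cons}

\subsection{Asymptotics of higher order}

The next statement contains Theorem~4.5 and Proposition~4.8 of \cite{CMS}.

\begin{corollary}\label{allorders}
Under the assumptions of Theorem~\ref{main}, for every $s\in\N$ and as $\e\to0$,
\[
\sup_{0\le t\le\tau_0}\|\psi^\e(t)-v_K^\e(t)\|_{X^s_\e}=\cO(\e^{K+1-s}).
\]
If Assumption~\ref{prepared} holds for every $K$, then for all $N,s\in\N$,
\[
\sup_{0\le t\le\tau_0}\|\psi^\e(t)-v_N^\e(t)\|_{X^s_\e}=\cO(\e^{N+1}).
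\]
\end{corollary}

\begin{proof}
By Proposition~\ref{approx}, $v_{N'}^\e-v_N^\e=\cO(\e^{N+1})$ in $X^s_\e$ whenever
$N'\ge N$. The first estimate now follows from \eqref{compare} and
Theorem~\ref{stab}, applied with the index $\max(s,d+1)$. For the second, take
$K\ge\max(d,N+s)$.
\end{proof}

\subsection{Caustics at infinity}\label{sec:example}

We show that the second part of Assumption~\ref{caustic} cannot be omitted, even
for the linear equation. Let $d=1$, $\lambda=0$, $U(x)=-x$, $V_\Gamma(y)=\cos y$
and $\tau_0=1$. The lowest band $E$ is simple, isolated, even, $1$-periodic and not
constant \cite[Sect.~XIII.16]{RS}. With $k_0=\phi_I'$, the system \eqref{flow} gives
\[
J_t(x)=1+k_0'(x)\big(E'(k_0(x)+t)-E'(k_0(x))\big).
\]
Fix a real $\zeta\in C_c^\infty(]0,1[)$ with $\zeta(\frac12)=0$ and
$\zeta'(\frac12)=1$. For $\theta\ge0$, let $m(\theta)$ be the minimum of $J_t(x)$
over all $t,x$ when $k_0=\theta\zeta$. The function $m$ is continuous, $m(0)=1$,
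and $m(\theta)\le1+\theta\min E'<0$ for large $\theta$. So there is a bounded
sequence $(\theta_j)_{j\ge1}$ with $m(\theta_j)=e^{-j^3}$. Choose
\[
\phi_I'(x)=\sum_{j\ge1}\theta_j\zeta(x-j),\qquad a_I(x)=e^{-x^2}.
\]
Then $J_t(x)>0$ for all $t$ and $x$. All derivatives of $\phi_I$ of positive order
are bounded, so Assumption~\ref{caustic} holds on a short time interval. The data
$\psi_I^\e=v_K^\e(0)$ are therefore in $\Sch$ and well-prepared, for any given $K$.
By Lemmas~\ref{linear} and~\ref{product},
$\|\psi^\e(t)\|_{L^\infty}\lesssim\e^{-1}$ on $[0,1]$.

On the other hand, there are $t_j\in[0,1]$ and $x_j\in\,]j,j+1[$ with
\[
a_I(x_j)J_{t_j}(x_j)^{-1/2}\ge e^{-(j+1)^2+j^3/2}\longrightarrow\infty .
\]
Fix $\e_0\in\,]0,1]$. For large $j$, the point $X_{t_j}(x_j)/\e$ covers a full
period as $\e$ runs through $[\e_0/2,\e_0]$, and $\max_y|\chi(y,k)|\ge|Y|^{-1/2}$
for every $k$. Hence $\|\psi^\e(t)-v_0^\e(t)\|_{L^\infty}$ is unbounded for
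$(\e,t)\in[\e_0/2,\e_0]\times[0,1]$, and no estimate $\cO(\e^{1-\eta})$ can hold.

\end{document}
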